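\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\res}{\mathcal{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cdim}{Cdim}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{\large\bf BESOV ALGEBRAS DETERMINE THE QUASISYMMETRIC STRUCTURE OF METRIC SPACES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a compact, doubling, uniformly perfect metric space $K$, the continuous functions of finite scale-invariant Gagliardo $p$-energy form a Banach algebra $A_p(K)$, which is a quasisymmetric invariant. The quasisymmetric structure has been recovered from this algebra under connectedness assumptions on $K$. We recover it on all such spaces, for every $p>1$ above the conformal dimension. More precisely, the surjective homomorphisms between these algebras are exactly the compositions with quasisymmetric embeddings. We also show that the unital order isomorphisms of the full Besov spaces correspond to the quasisymmetric homeomorphisms. Hence either structure is a complete quasi-isometry invariant of non-elementary hyperbolic groups. Two examples show that neither restriction on $p$ can be dropped.
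\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:1}

Let $K$ be a compact metric space with a Borel probability measure $\mu$. We write $|x-y|$ for the distance and $B(x,r)$ for the closed ball. A set $E$ with at least two points is {\it $\theta$-perfect}, $0<\theta<1$, if for all $x\in E$ and $0<r\le\diam E$ there is $y\in E$ with $\theta r\le|x-y|\le r$. It is {\it uniformly perfect} if this holds for some $\theta$. We call $(K,\mu)$ {\it admissible} if $K$ is uniformly perfect and $\mu$ is {\it doubling}, i.e., $0<\mu(B(x,2r))\le C\mu(B(x,r))$ for all balls. For $1\le p<\infty$ and a real function $u$, let
\begin{equation}\label{eq:energy}
[u]_p=\Big(\iint_{K\times K}\frac{|u(x)-u(y)|^p}{V(x,y)^2}\,d\mu(x)d\mu(y)\Big)^{1/p},\qquad V(x,y)=\mu(B(x,|x-y|)).
\end{equation}
The {\it Besov space} $B_p(K)$ is defined by the norm $\|u\|_{L^p}+[u]_p$. The {\it Besov algebra} is $A_p(K)=B_p(K)\cap C(K)$, with the norm $\|u\|_\infty+[u]_p$. The main examples are the {\it $Q$-regular} spaces, $Q>0$, where $\mu(B(x,r))\asymp r^Q$ for $r\le\diam K$. They include the self-similar sets with the open set condition and the boundaries of non-elementary hyperbolic groups. On them the kernel in \eqref{eq:energy} is comparable to $|x-y|^{-2Q}$.

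An embedding $f$ of one metric space in another is {\it quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$,
$$
|x-y|\le t|x-z|\quad\Longrightarrow\quad|f(x)-f(y)|\le\eta(t)|f(x)-f(z)|.
$$
For compact spaces these are the same as the quasi-M\"obius embeddings \cite{Va}. The (Ahlfors regular) {\it conformal dimension} $\Cdim K$ is the infimum of the $Q$ such that $K$ is quasisymmetrically homeomorphic to a $Q$-regular space. Bourdon and Pajot \cite{BP} identified $B_p(K)/\mathbb R$ with the first $\ell^p$-cohomology of a hyperbolic graph bounded by $K$. In particular, quasisymmetric homeomorphisms preserve $B_p$ and $A_p$. The algebra $A_p$ has since supplied several quasi-isometry invariants of hyperbolic groups \cite{BK}.

\medskip

The converse problem is whether the function space determines the geometry. For the local energy $\int|\nabla u|^n$ it has a classical answer. Nakai \cite{Na}, Lewis \cite{Le} and Lelong-Ferrand \cite{LF} proved that isomorphisms of Royden algebras come from quasiconformal maps, and Vodop'yanov and Gol'dshtein \cite{VG} treated the lattice isomorphisms of the Sobolev spaces. The homeomorphisms of $\mathbb R^n$ that preserve scale-invariant Besov spaces were determined in \cite{Vo,BoS,KKSS}.

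On metric spaces the problem was taken up by Bourdon \cite{Bo}. He characterized the quasi-M\"obius homeomorphisms by the isomorphisms of $A_p$, under additional hypotheses of Loewner type. Koch, Koskela, Saksman and Soto \cite{KKSS} studied composition operators on regular spaces with a Poincar\'e inequality. Lehrb\"ack and Shanmugalingam \cite{LS} dispensed with that inequality. They obtained quasisymmetry for homeomorphisms of regular, linearly locally path connected spaces that preserve Besov classes with control of the energy. The usual argument, which follows Heinonen and Koskela \cite{HK}, compares the capacities of pairs of continua. It does not apply to Cantor sets, to boundaries of groups with infinitely many ends, or to connected spaces that are not locally connected.

\medskip

In this paper we solve the problem for all admissible spaces. We also determine which Besov algebras are quotients of a given one. The standing assumption on two admissible spaces $K$ and $L$ is
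\begin{equation}\label{eq:hyp}
p>\max\{1,\Cdim K\},\qquad q>\max\{1,\Cdim L\}.
\end{equation}

\begin{theorem}\label{th:A}
Assume \eqref{eq:hyp}. A map $T:A_p(K)\to A_q(L)$ is a surjective algebra homomorphism if and only if $p=q$ and $Tu=u\circ f$ for a quasisymmetric embedding $f:L\to K$. It is an isomorphism if and only if, in addition, $f$ is onto.
\end{theorem}

The main idea is to use uniformly perfect sets in place of continua. A homeomorphism need not preserve such sets, but the energy detects them: a set is uniformly perfect exactly when it cannot be split into two parts with a large effective resistance between them. A second difficulty is that the norm of $A_p$ contains $\|u\|_\infty$, so a bounded homomorphism need not keep small energies small. We overcome this by an argument with random sums (Lemma \ref{lem:random}).

\medskip

The full space $B_p(K)$ consists of functions defined almost everywhere, and an operator on it gives no map of points to begin with. Nevertheless its order determines which functions are continuous. We call a linear bijection $T$ a {\it unital order isomorphism} if $T1=1$, and $Tu\ge0$ a.e.\ exactly when $u\ge0$ a.e.

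\begin{theorem}\label{th:B}
Assume \eqref{eq:hyp}. If $T:B_p(K)\to B_q(L)$ is a unital order isomorphism, then $p=q$, and there is a quasisymmetric homeomorphism $f:L\to K$ such that $Tu=u\circ f$ for all $u\in A_p(K)$. Conversely, when $p=q$, every quasisymmetric homeomorphism arises from exactly one such $T$.
\end{theorem}

The boundary $\partial\Gamma$ of a non-elementary hyperbolic group is regular in a visual metric \cite{Co}. Two such groups are quasi-isometric if and only if their boundaries are quasisymmetrically homeomorphic. Likewise, one embeds quasi-isometrically in the other if and only if its boundary embeds quasisymmetrically \cite{Pa,BSc,BuS}. The two theorems therefore give the following.

\begin{corollary}\label{cor:groups}
Let $\Gamma,\Gamma'$ be non-elementary hyperbolic groups, and fix $p>\max\{1,\Cdim\partial\Gamma,\Cdim\partial\Gamma'\}$. The following are equivalent:
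\begin{enumerate}
\item[(i)] $\Gamma$ and $\Gamma'$ are quasi-isometric;
\item[(ii)] the algebras $A_p(\partial\Gamma)$ and $A_p(\partial\Gamma')$ are isomorphic;
\item[(iii)] there is a unital order isomorphism of $B_p(\partial\Gamma)$ onto $B_p(\partial\Gamma')$.
\end{enumerate}
Moreover, $\Gamma'$ embeds quasi-isometrically in $\Gamma$ if and only if $A_p(\partial\Gamma')$ is isomorphic to a quotient algebra of $A_p(\partial\Gamma)$.
\end{corollary}

For linearly locally connected boundaries, the equivalence of (i) and (ii) is close to the results of \cite{Bo,LS}. Here no condition is placed on the boundaries.

\medskip

Section \ref{sec:2} collects standard facts and defines the hyperbolic graph. Section \ref{sec:3} contains the trace and extension results, and Section \ref{sec:4} the resistance estimates. Theorems \ref{th:A} and \ref{th:B} are proved in Sections \ref{sec:5} and \ref{sec:6}. In Section \ref{sec:7} we show that Theorem \ref{th:A} can fail for $p=1$ and for $p<\Cdim K$, even when the algebra separates points. Section \ref{sec:8} lists some remaining questions.

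\section{Preliminaries}\label{sec:2}

The letters $C,c$ denote positive constants that may depend on the spaces and the exponents. We use the following facts; see \cite[Chapters 10--14]{He}.

\begin{enumerate}
\item[(F1)] If $(K,\mu)$ is admissible, then $V(x,y)\asymp V(y,x)$, and there is $\sigma>0$ with
$$
\mu(B(x,r))\le C(r/R)^\sigma\mu(B(x,R)),\qquad 0<r\le R\le\diam K.
$$
In particular $\mu$ has no atoms. The Lebesgue differentiation theorem holds, and $\Cdim K<\infty$.

\item[(F2)] If $(K,\mu)$ is admissible and $f:K\to K'$ is a quasisymmetric homeomorphism, then $f^{-1}$ is quasisymmetric and $(K',f_*\mu)$ is admissible.

\item[(F3)] Every nonempty closed subset of an admissible space carries a doubling measure \cite{VK}.
\end{enumerate}

In (F2), $f$ maps $B(x,|x-y|)$ into $B(f(x),\eta(1)|f(x)-f(y)|)$, and $f^{-1}$ has the analogous property. Hence $V(f(x),f(y))\asymp V(x,y)$. So $B_p(K)$ does not change if we keep the measure and pass to a quasisymmetrically equivalent metric.

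The spaces $A_p$ and $B_p$ are complete by Fatou's lemma. Both are stable under composition on the left with Lipschitz functions. In particular they are lattices, and a positive function in $A_p$ is invertible in $A_p$. Since $V\le1$,
\begin{equation}\label{eq:poinc}
\|u-\bar u\|_{L^p}\le[u]_p,\qquad\text{where }\bar u=\textstyle\int u\,d\mu .
\end{equation}
If $K$ is $Q$-regular and $p>Q$, then $A_p(K)$ contains the Lipschitz functions, because $|x-y|^{p-2Q}$ is integrable. From now until Section \ref{sec:7}, the exponents $p,q$ lie in $(1,\infty)$, and $p'=p/(p-1)$.

\medskip

We next recall the hyperbolic graph of \cite{El,BP}. Let $r_n=2^{-n}\diam K$. For $n\ge0$, choose a maximal set $J_n\subset K$ whose points are at distances greater than $r_n$ from each other. Let $X$ be the disjoint union of the $J_n$. A vertex $\vv\in J_n$ has level $|\vv|=n$, position $z_\vv\in K$, and ball $B_\vv=B(z_\vv,r_n)$. There is a single vertex $\vartheta$ of level $0$, and $B_\vartheta=K$. Distinct vertices are adjacent, written $\vv\sim\ww$, if their levels differ by at most $1$ and
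$$
|z_\vv-z_\ww|\le5\,r_{\min\{|\vv|,|\ww|\}}.
$$
By the doubling property the degrees are bounded, and the balls of each level have bounded overlap.

Fix Borel maps $\kappa_n:K\to J_n$ with $x\in B_{\kappa_n(x)}$. Then $\kappa_n(x)\sim\kappa_{n+1}(x)$, and $\kappa_{|\vv|}(z_\vv)=\vv$. If $|x-y|\le r_n$, then $\kappa_n(x)$ and $\kappa_n(y)$ are equal or adjacent. For $F:X\to\mathbb R$ and $u\in L^1(\mu)$, we set
$$
\nabla F(\vv)=\max_{\ww\sim\vv}|F(\vv)-F(\ww)|,\qquad Pu(\vv)=\frac1{\mu(B_\vv)}\int_{B_\vv}u\,d\mu,
$$
and $\Tr F(x)=\lim_nF(\kappa_n(x))$ wherever the limit exists. The norm of $\ell^p(X)$ is denoted by $\|\cdot\|_p$. Traces along such selection maps, and effective resistances between subsets of the boundary, were used by Kong and Lau \cite{KL} for quadratic Gagliardo forms on self-similar sets.

\section{Discrete energies and trace functions}\label{sec:3}

The results of this section are variants of known ones. Proposition \ref{prop:trace} is essentially due to Bourdon and Pajot \cite{BP}. For estimates like Lemma \ref{lem:atoms} and Corollary \ref{cor:cutoff} see \cite{Bo,KKSS}, and for extensions from regular subsets see \cite{JW,SS}. We give proofs because we need arbitrary doubling measures and subsets that are not regular.

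\begin{proposition}\label{prop:trace}
Let $(K,\mu)$ be admissible.
\begin{enumerate}
\item[(i)] For $u\in B_p(K)$ we have $\|\nabla Pu\|_p\le C[u]_p$, and $\Tr Pu=u$ a.e. If $u$ is continuous, this equality holds everywhere.
\item[(ii)] Let $(Y,\nu)$ be admissible, where $Y$ is a closed subset of $K$. If $\nabla F\in\ell^p(X)$, then $\Tr F$ exists $\nu$-a.e.\ and belongs to $B_p(Y)$, with seminorm at most $C\|\nabla F\|_p$.
\item[(iii)] If $\nabla F\in\ell^p(X)$, then $F-P\Tr F\in\ell^p(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\vv\sim\ww$ and $|\vv|=n$. By Jensen's inequality, $|Pu(\vv)-Pu(\ww)|^p$ is at most the mean of $|u(x)-u(y)|^p$ over $B_\vv\times B_\ww$. On this product, $|x-y|\le13r_n$ and $\mu(B_\vv)\mu(B_\ww)\asymp\mu(B(x,r_n))^2$. For each $n$, a pair $(x,y)$ lies in a bounded number of these products. By (F1) and doubling,
$$
\sum_{n:\,13r_n\ge|x-y|}\mu(B(x,r_n))^{-2}\le CV(x,y)^{-2}.
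$$
This proves the inequality. The equality $\Tr Pu=u$ holds at every Lebesgue point.

(ii) Put $g_k(x)=\nabla F(\kappa_k(x))$ and $G_n=\sum_{k\ge n}g_k$. For $x\in Y$ put $m_n(x)=\nu(B(x,r_n))$. The set $Y\cap\kappa_k^{-1}(\vv)$ has measure at most $Cm_k(x)$ for each of its points $x$. Thus
$$
\int_Y\frac{g_k^p}{m_k}\,d\nu\le C\sum_{|\vv|=k}\nabla F(\vv)^p .
$$
By (F1) for $\nu$, we have $m_n^{-1/p}G_n\le C\sum_{k\ge n}2^{-\sigma(k-n)/p}m_k^{-1/p}g_k$. Young's convolution inequality gives
\begin{equation}\label{eq:hardy}
\sum_{n\ge0}\int_Y\frac{G_n^p}{m_n}\,d\nu\le C\|\nabla F\|_p^p .
\end{equation}
In particular $G_0\in L^p(\nu)$, so the trace exists a.e.\ and lies in $L^p(\nu)$. Wherever it exists,
\begin{equation}\label{eq:chain}
|\Tr F(x)-\Tr F(y)|\le2G_n(x)+G_n(y)\qquad\text{if }|x-y|\le r_n .
\end{equation}
When $r_{n+1}<|x-y|\le r_n$, the volume $V(x,y)$ for $\nu$ is comparable to both $m_n(x)$ and $m_n(y)$. So these pairs contribute at most $C\int G_n^p/m_n\,d\nu$ to the energy. Now sum over $n$ and use \eqref{eq:hardy}.

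(iii) If $|\vv|=n$ and $x\in B_\vv$, then $\kappa_n(x)$ is equal or adjacent to $\vv$. Hence $|F(\vv)-\Tr F(x)|\le2G_n(x)$. Average the $p$-th power over $B_\vv$, sum over $\vv$, and apply \eqref{eq:hardy} with $(Y,\nu)=(K,\mu)$.
\end{proof}

\begin{corollary}\label{cor:inv}
If $(Y,\nu)$ is as in Proposition \ref{prop:trace}, then restriction maps $A_p(K)$ into $A_p(Y)$, and $[u|_Y]_p\le C[u]_p$. Consequently $A_p(K)$, and its seminorm up to constants, do not depend on the doubling measure. Composition with a quasisymmetric homeomorphism of admissible spaces is an isomorphism of their algebras $A_p$.
\end{corollary}

\begin{proof}
Apply (ii) to $F=Pu$, whose trace is $u$ everywhere. The case $Y=K$ gives the second assertion. The third then follows from (F2) and the comparison of volumes in Section \ref{sec:2}.
\end{proof}

\begin{lemma}\label{lem:atoms}
Let $K$ be $Q$-regular and $p>Q$. Let $\rho_n=2^{-n}\rho_0$, where $0<\rho_0\le\diam K$, and let $I_n\subset K$ be $\rho_n$-separated for $n\ge0$. For $z\in I_n$, suppose that $a_{n,z}$ vanishes off $B(z,3\rho_n)$, is bounded by $b_{n,z}$, and has Lipschitz constant at most $b_{n,z}/\rho_n$. Put $h_n=\sum_{z\in I_n}a_{n,z}$. If $u=\sum_nh_n$ converges pointwise, then
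$$
[u]_p^p\le C\sum_{n,z}b_{n,z}^p ,
$$
with $C$ independent of $\rho_0$.
\end{lemma}

\begin{proof}
For $m\in\mathbb Z$, let
$$
N_m(h)^p=\rho_m^{-2Q}\iint_{\rho_{m+1}<|x-y|\le\rho_m}|h(x)-h(y)|^p\,d\mu\,d\mu .
$$
Then $[u]_p^p\asymp\sum_mN_m(u)^p$. The pairs in this integral with $x$ or $y$ in $B(z,3\rho_n)$ have measure at most $C\rho_n^Q\rho_m^Q$. For them, $|a_{n,z}(x)-a_{n,z}(y)|\le2b_{n,z}\min\{1,\rho_m/\rho_n\}$. For fixed $n$ the balls have bounded overlap. Hence, with $\gamma=\min\{Q,p-Q\}>0$,
$$
N_m(h_n)^p\le C\,2^{-\gamma|m-n|}\sum_{z\in I_n}b_{n,z}^p .
$$
As $N_m(u)\le\sum_nN_m(h_n)$, the lemma follows from Young's inequality.
\end{proof}

Let $\phi(t)=\min\{1,(2-2t)^+\}$. For $x\in K$, $0<R\le\diam K$ and $N\ge1$, define the {\it cutoff function}
\begin{equation}\label{eq:cutoff}
\psi_{x,R,N}(y)=\frac1N\sum_{n=0}^{N-1}\phi\big(2^n|x-y|/R\big).
\end{equation}
It takes values in $[0,1]$, equals $1$ on $B(x,2^{-N}R)$, and vanishes where $|x-y|\ge R$. Lemma \ref{lem:atoms}, with $N$ nonzero terms and $b_{n,x}=2/N$, gives the following bound.

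\begin{corollary}\label{cor:cutoff}
If $K$ is $Q$-regular and $p>Q$, then $[\psi_{x,R,N}]_p^p\le CN^{1-p}$.
\end{corollary}

\begin{proposition}\label{prop:ext}
Let $(K,\mu)$ be admissible and $p>\Cdim K$.
\begin{enumerate}
\item[(i)] If $Y\subset K$ is closed and uniformly perfect, then restriction maps $A_p(K)$ onto $A_p(Y)$.
\item[(ii)] $A_p(K)$ is dense in $B_p(K)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the metric of $K$ is $Q$-regular with $Q<p$. By Corollary \ref{cor:inv}, we may use the regular measure to estimate continuous functions.

(i) Give $Y$ a doubling measure by (F3). In this part, $X$ and $r_n$ are the graph and the scales of $Y$. Let $w\in A_p(Y)$ and $F=Pw$. For $|\vv|=n$, define on $K$
$$
\widetilde\varphi_\vv(x)=\Big(3-\frac{|x-z_\vv|}{r_n}\Big)^+,\qquad
\varphi_\vv=\frac{\widetilde\varphi_\vv}{\max\{1,\sum_{|\ww|=n}\widetilde\varphi_\ww\}} .
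$$
The $\varphi_\vv$ of level $n$ are $C/r_n$-Lipschitz, and their sum is $1$ where $\dist(\cdot,Y)\le r_n$. Put $u_n=\sum_{|\vv|=n}F(\vv)\varphi_\vv$ and $\chi_n=(1-\dist(\cdot,Y)/r_{n+1})^+$, and let
$$
u=F(\vartheta)+\sum_{n\ge0}\chi_n(u_{n+1}-u_n).
$$

We check that the series converges uniformly. Since $\chi_n(x)\in[0,1]$ is non-increasing in $n$, summation by parts gives
$$
\Big|\sum_{n=N}^M\chi_n(x)(u_{n+1}(x)-u_n(x))\Big|\le\max_{N\le k\le M,\ \chi_k(x)>0}|u_{k+1}(x)-u_N(x)|,
$$
where an empty maximum is $0$. Let $y\in Y$ be nearest to $x$. For the $k$ in the maximum, both $u_{k+1}(x)$ and $u_N(x)$ are averages of values of $w$ on $Y\cap B(y,5r_N)$. So the right side tends to $0$ uniformly as $N\to\infty$. Thus $u$ is continuous, and on $Y$ we have $u=\lim u_n=w$.

The $n$-th term of the series is $\sum_{|\vv|=n}a_\vv$, where
$$
a_\vv=\chi_n\varphi_\vv\sum_{|\ww|=n+1}(F(\ww)-F(\vv))\varphi_\ww .
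$$
Only the vertices $\ww\sim\vv$ contribute. Lemma \ref{lem:atoms} applies with the bounds $C\nabla F(\vv)$, and yields $[u]_p\le C\|\nabla F\|_p\le C[w]_p$.

(ii) For $u\in B_p(K)$, take $Y=K$ and $F=Pu$ in this construction. The $u_n$ are Lipschitz and converge to $u$ at its Lebesgue points. For $m>n$, the same estimate gives $[u_m-u_n]_p^p\le C\sum_{|\vv|\ge n}\nabla F(\vv)^p$. By Fatou's lemma, $[u-u_n]_p\to0$. By \eqref{eq:poinc}, $u_n+c_n\to u$ in $B_p(K)$ for suitable constants $c_n$.
\end{proof}

\section{Effective resistances and uniformly perfect sets}\label{sec:4}

Let $K$ be admissible. The {\it effective resistance} between nonempty sets $E,E'\subset K$ is
$$
\res_p(E,E')=\sup\big\{[u]_p^{-p}:\ u\in A_p(K),\ u=1\text{ on }E,\ u=0\text{ on }E'\big\},
$$
with value $0$ if there is no such $u$. It is classical that uniformly perfect sets contain Cantor sets of definite dimension, and hence have definite capacity \cite{Po,JV}. We need this in the following form.

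\begin{lemma}\label{lem:res}
Let $E,E'\subset K$ be $\theta$-perfect, and let $0<\rho\le\min\{\diam E,\diam E'\}$. If $x\in E$, $x'\in E'$ and $|x-x'|\le M\rho$, then
$$
\res_p\big(E\cap B(x,2\rho),\,E'\cap B(x',2\rho)\big)\le C(\theta,M).
$$
\end{lemma}

\begin{proof}
Let $u\in A_p(K)$ equal $1$ on the first set and $0$ on the second. Put $\rho_j=(\theta/8)^j\rho$. We choose points $x_\ii\in E$ indexed by the finite binary words, starting with $x_\emptyset=x$. If $\ii$ has length $j$, let $x_{\ii0}=x_\ii$, and take $x_{\ii1}$ with $\theta\rho_j\le|x_{\ii1}-x_\ii|\le\rho_j$. All descendants of $x_\ii$ lie within $2\rho_j$ of it. So each infinite word has a limit point in $B(x,2\rho)$, where $u=1$ by continuity.

If the longest common prefix of two infinite words has length $j$, their limit points are at least $\theta\rho_j-4\rho_{j+1}=\theta\rho_j/2$ apart. Hence the image $\omega$ of the uniform Bernoulli measure satisfies
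$$
\omega(B(z,t))\le C(\theta)(t/\rho)^s\quad\text{for all }z\in K,\ t>0,\qquad s=\frac{\log2}{\log(8/\theta)} .
$$
In the same way we obtain a measure $\omega'$ on $B(x',2\rho)\cap\{u=0\}$.

Let $n\ge0$ be the largest integer with $r_n\ge\min\{r_0,(M+4)\rho\}$. Then $r_n\le2(M+4)\rho$, and any two points of the two supports are within $r_n$ of each other. Apply \eqref{eq:chain} to $F=Pu$ and integrate:
$$
1\le2\int G_n\,d\omega+\int G_n\,d\omega' .
$$
For $|\vv|=k$, let $\pi(\vv)=\omega(\kappa_k^{-1}(\vv))$. These numbers have sum $1$ on each level, and $\pi(\vv)\le C(\theta)(r_k/\rho)^s$. Therefore
$$
\sum_{|\vv|\ge n}\pi(\vv)^{p'}\le\sum_{k\ge n}\big(C(\theta)(r_k/\rho)^s\big)^{p'-1}\le C(\theta,M).
$$
By H\"older's inequality and Proposition \ref{prop:trace}(i),
$$
\int G_n\,d\omega=\sum_{|\vv|\ge n}\pi(\vv)\nabla F(\vv)\le C(\theta,M)[u]_p .
$$
The same holds for $\omega'$. So $[u]_p\ge c(\theta,M)$.
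\end{proof}

\begin{corollary}\label{cor:res}
Let $E,E'\subset K$ be $\theta$-perfect.
\begin{enumerate}
\item[(i)] If $\dist(E,E')\le M\min\{\diam E,\diam E'\}$, then $\res_p(E,E')\le C(\theta,M)$.
\item[(ii)] If $E=E_1\cup E_0$ is a partition into nonempty sets, then $\res_p(E_1,E_0)\le C(\theta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use the lemma with $M+1$, taking $\rho$ to be the smaller diameter. For (ii), let $\delta=\dist(E_1,E_0)$. If $\delta=0$, no continuous function on $K$ is $1$ on $E_1$ and $0$ on $E_0$, so the resistance is $0$. Otherwise choose $x\in E_1$ and $x'\in E_0$ with $|x-x'|\le2\delta$, and put $\rho=\delta/3$. Then $E\cap B(x,2\rho)\subset E_1$ and $E\cap B(x',2\rho)\subset E_0$. Apply the lemma with $E'=E$ and $M=6$.
\end{proof}

Balls and their complements need not be uniformly perfect, so we enlarge them slightly. Let $Z$ be a metric space, $S\subset Z$ and $\rho>0$. A {\it $\rho$-chain} from $S$ is a finite sequence $x_0,\dots,x_k$ in $Z$ with $x_0\in S$ and $|x_j-x_{j-1}|<2^{-j}\rho$. Repetitions are allowed. Let $S^\rho$ be the set of end points of these chains. It contains $S$, and its points are at distance less than $\rho$ from $S$. It is open, since it contains the open ball of radius $2^{-j-1}\rho$ about the point $x_j$ of any chain.

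\begin{lemma}\label{lem:hull}
Let $Z$ be $\theta$-perfect, $y\in Z$ and $0<\rho\le\diam Z$. Put $\theta_1=\theta^2/128$.
\begin{enumerate}
\item[(i)] The set $\{y\}^\rho$ is $\theta_1$-perfect, and $B(y,\rho/3)\subset\{y\}^\rho\subset B(y,\rho)$.
\item[(ii)] If $S=\{z\in Z:|z-y|\ge2\rho\}$ is nonempty, then $S^\rho$ is $\theta_1$-perfect and disjoint from $B(y,\rho)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the perfectness needs proof. For any $S$, let $x\in S^\rho$ and $0<t\le\rho$. Choose $j\ge1$ with $t/4<2^{-j}\rho\le t/2$, and a chain to $x$ with at least $j$ steps. Then $|x-x_j|\le t/2$ and $B(x_j,t/8)\subset S^\rho$. This ball contains two points at least $\theta t/8$ apart. Hence
\begin{equation}\label{eq:small}
\text{there is }z\in S^\rho\text{ with }\theta t/16\le|x-z|\le t .
\end{equation}
In (i) the diameter is at most $2\rho$. Given a radius $r$, we use \eqref{eq:small} with $t=r/2$.

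In (ii), if $r<8\rho/\theta$, use \eqref{eq:small} with $t=\min\{r,\rho\}$. If $8\rho/\theta\le r\le\diam Z$, choose $z_1,z_2\in Z$ with
$$
\theta r\le|x-z_1|\le r,\qquad\theta^2r/2\le|x-z_2|\le\theta r/2 .
$$
Then $|z_1-z_2|\ge4\rho$, so one of the two points lies in $S$.
\end{proof}

\section{The homomorphisms of $A_p$}\label{sec:5}

We first deal with the supremum norm. In this section the measure on $L$ is denoted by $\nu$.

\begin{lemma}\label{lem:random}
Let $K,L$ be admissible, and let $h:L\to K$ be continuous, with $u\circ h\in A_q(L)$ for all $u\in A_p(K)$. Suppose that $u_n\in A_p(K)$, $0\le u_n\le1$, $[u_n]_p\to0$, and $u_n\circ h\to0$ a.e.\ on $L$. Then $[u_n\circ h]_q\to0$.
\end{lemma}

\begin{proof}
By the closed graph theorem,
\begin{equation}\label{eq:cgt}
[u\circ h]_q\le C([u]_p+\|u\|_\infty),\qquad u\in A_p(K).
\end{equation}
It suffices to show that every subsequence has a further subsequence satisfying the conclusion. So we may assume $\sum_n[u_n]_p\le1$.

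Fix $N$. Let $t_1,\dots,t_N$ be independent and uniform on $\{0,1\}$, and put $U=\exp(i\sum_{n\le N}t_nu_n)$. Applying \eqref{eq:cgt} to the real and imaginary parts, we get $[U\circ h]_q\le C$, with $C$ independent of $N$ and of the $t_n$.

For $\xi,\zeta\in L$, let $\delta_n=u_n(h(\xi))-u_n(h(\zeta))\in[-1,1]$. Then
$$
|U(h(\xi))-U(h(\zeta))|=\big|e^{i\sum t_n\delta_n}-1\big| .
$$
Fix $k\le N$ and all the $t_n$ with $n\ne k$. The two possible values of the exponential differ by $2|\sin(\delta_k/2)|\ge|\delta_k|/2$. So one of them is at least $|\delta_k|/4$ away from $1$. Since $k$ is arbitrary,
$$
\mathbb E\,|U(h(\xi))-U(h(\zeta))|^q\ge\tfrac12\,4^{-q}\max_{k\le N}|\delta_k|^q .
$$
Integrate against $V^{-2}d\nu\,d\nu$ and let $N\to\infty$. We find that $\sup_k|\delta_k|^q$ is integrable for this measure. As $\delta_k\to0$ a.e., the dominated convergence theorem completes the proof.
\end{proof}

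\begin{proposition}\label{prop:key}
Let $K$ be $Q$-regular with $p>Q$, and let $L$ be admissible. Let $h:L\to K$ be a continuous injection with $u\circ h\in A_q(L)$ for all $u\in A_p(K)$.
\begin{enumerate}
\item[(i)] For every $\theta$ there is $\theta'$ such that $h$ maps $\theta$-perfect sets onto $\theta'$-perfect sets.
\item[(ii)] For all $\theta$ and $M$ there is $N$ with the following property. Let $E,E'\subset L$ be $\theta$-perfect, $x\in K$ and $0<R\le\diam K$. If $h(E)\subset B(x,2^{-N}R)$ and $h(E')\cap B(x,R)=\emptyset$, then
$$
\dist(E,E')>M\min\{\diam E,\diam E'\}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:epsN}
\varepsilon_N:=\sup_{x,R}\,[\psi_{x,R,N}\circ h]_q\longrightarrow0\qquad\text{as }N\to\infty .
\end{equation}
If not, there are cutoff functions $u_n=\psi_{x_n,R_n,N_n}$ with $N_n\to\infty$, $x_n\to x$ and $[u_n\circ h]_q\ge c$. For fixed $y\ne x$, the number of nonzero terms in \eqref{eq:cutoff} stays bounded for large $n$, so $u_n(y)\to0$. As $h$ is injective and $\nu$ has no atoms, $u_n\circ h\to0$ a.e. Also $[u_n]_p\to0$ by Corollary \ref{cor:cutoff}, because $p>1$. This contradicts Lemma \ref{lem:random}.

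(i) Let $E$ be $\theta$-perfect, $x\in h(E)$ and $0<r\le\diam h(E)$. Put $R=r/3$. Then $h(E)\not\subset B(x,R)$. Suppose no $y\in h(E)$ satisfies $2^{-N}R\le|x-y|\le R$. Then $\psi_{x,R,N}\circ h$ takes exactly the values $0$ and $1$ on $E$, and Corollary \ref{cor:res}(ii) in $L$ gives $\varepsilon_N\ge c(\theta)$. By \eqref{eq:epsN} we can fix $N$ with $\varepsilon_N<c(\theta)$. Then $\theta'=2^{-N}/3$ works.

(ii) The function $\psi_{x,R,N}\circ h$ is $1$ on $E$ and $0$ on $E'$. If the conclusion fails, Corollary \ref{cor:res}(i) gives $\varepsilon_N\ge c(\theta,M)$. This is impossible for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
By Corollary \ref{cor:inv} we may assume that $K$ is $Q$-regular and $L$ is $Q'$-regular, with $Q<p$ and $Q'<q$. Both algebras then contain the Lipschitz functions.

If $f:L\to K$ is a quasisymmetric embedding, then (F2), Proposition \ref{prop:ext}(i) and Corollary \ref{cor:inv} give
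\begin{equation}\label{eq:onto}
\{u\circ f:u\in A_p(K)\}=A_p(L).
\end{equation}
This proves the sufficiency. The function $\dist(\cdot,f(L))$ shows that composition with $f$ is injective exactly when $f$ is onto. For the necessity, let $T$ be a surjective homomorphism.

\smallskip

{\it Step 1: the map $f$.} Surjectivity gives $T1=1$. Fix $\xi\in L$, and consider the ideal $\{u:Tu(\xi)=0\}$. Its members have a common zero $f(\xi)\in K$. Otherwise, by compactness, it would contain a positive sum of squares, which is invertible. Since $u-Tu(\xi)$ is in the ideal, $Tu(\xi)=u(f(\xi))$ for all $u$. Taking $u=|\cdot-x|$ shows that $f$ is continuous. It is injective, since $T$ is onto and $A_q(L)$ separates points.

By Proposition \ref{prop:key}(i), $Y=f(L)$ is uniformly perfect. By (F3) it is admissible for some measure. Each $w\in A_q(L)$ has the form $u\circ f$, so $w\circ f^{-1}=u|_Y\in A_p(Y)$ by Corollary \ref{cor:inv}. Hence Proposition \ref{prop:key} also applies to $f^{-1}:Y\to L$, with $p$ and $q$ exchanged.

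\smallskip

{\it Step 2: quasisymmetry.} Let $g:Z\to Z'$ be either $f:L\to Y$ or $f^{-1}:Y\to L$. We show that for each $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:S}
|y-y_1|\le\delta|y-y_2|\quad\Longrightarrow\quad|g(y)-g(y_1)|\le\varepsilon|g(y)-g(y_2)| .
\end{equation}
Fix distinct points $a_1,a_2,a_3\in Z$. Let $d_0$ be the least distance between them, and $d_0'$ the least distance between their images. Let $\theta_1$ be the constant of Lemma \ref{lem:hull} for $Z$. By Proposition \ref{prop:key}(i), $g$ maps $\theta_1$-perfect sets onto $\theta_2$-perfect sets, for some $\theta_2$. Put
$$
M=\max\{1/\varepsilon,\ \diam Z'/d_0'\}.
$$
Let $N$ be given by Proposition \ref{prop:key}(ii) for the map $g^{-1}$ and the constants $\theta_2,M$. Set $\tau=d_0/(4\diam Z)$ and $\delta=2^{-N}\tau/3$.

Let $y,y_1,y_2$ satisfy the hypothesis of \eqref{eq:S}; we may assume $y_2\ne y$. Put $\rho=\tau|y-y_2|$, and define in $Z$
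$$
E=\{y\}^{2^{-N}\rho},\qquad E'=\{z:|z-y|\ge2\rho\}^\rho .
$$
Then $y,y_1\in E$ and $y_2\in E'$. By Lemma \ref{lem:hull}, both sets are $\theta_1$-perfect, $E\subset B(y,2^{-N}\rho)$, and $E'$ misses $B(y,\rho)$. So $g(E)$ and $g(E')$ are $\theta_2$-perfect, and the choice of $N$ gives
$$
\dist(g(E),g(E'))>M\min\{\diam g(E),\diam g(E')\}.
$$
Since $4\rho\le d_0$, the set $E'$ contains two of the $a_i$. Thus $M\diam g(E')\ge\diam Z'$, and the minimum must be $\diam g(E)$. Therefore
$$
|g(y)-g(y_1)|\le\diam g(E)\le\varepsilon\dist(g(E),g(E'))\le\varepsilon|g(y)-g(y_2)| ,
$$
which is \eqref{eq:S}.

Let $\eta_0(t)$ be the supremum of $|f(y)-f(y_1)|/|f(y)-f(y_2)|$ over the triples with $y_2\ne y$ and $|y-y_1|\le t|y-y_2|$. By \eqref{eq:S} for $f$, $\eta_0(t)\to0$ as $t\to0$. By \eqref{eq:S} for $f^{-1}$ with $\varepsilon<1/t$, we have $\eta_0(t)\le1/\delta<\infty$. So the non-decreasing function $\eta_0$ is majorized by a homeomorphism of $[0,\infty)$, and $f$ is quasisymmetric.

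\smallskip

{\it Step 3: the exponents.} By \eqref{eq:onto}, $A_p(L)=A_q(L)$. The two norms are equivalent by the closed graph theorem. Fix $\Lambda$ so large that $\nu(B(x,\Lambda R)\setminus B(x,R))\ge R^{Q'}$ for all $x\in L$ and all small $R$. Choose a sequence of disjoint balls $B(x_n,\Lambda R_n)$ with such radii, and put $w_n=\psi_{x_n,R_n,1}$. By Corollary \ref{cor:cutoff} the $w_n$ are bounded in $A_q(L)$, hence also in $A_p(L)$.

Let $W_N=w_1+\dots+w_N$, so that $\|W_N\|_\infty=1$, and let $s\in\{p,q\}$. At most two summands are nonzero on any pair of points, so $[W_N]_s^s\le CN$. On the other hand, for each $n\le N$ the set
$$
B(x_n,R_n/2)\times\big(B(x_n,\Lambda R_n)\setminus B(x_n,R_n)\big)
$$
contributes at least $c$ to $[W_N]_s^s$. The equivalence of the norms now gives $N^{1/p}\asymp N^{1/q}$, so $p=q$.
\end{proof}

\section{The order isomorphisms of $B_p$}\label{sec:6}

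We will show that a unital order isomorphism preserves continuity. This needs a form of Corollary \ref{cor:res}(ii) for measurable functions. Let $S\subset K$ have positive measure. We say that $u\in B_p(K)$ {\it splits} $S$ if $u\in\{0,1\}$ a.e.\ on $S$, and each value is taken on a subset of $S$ of positive measure.

\begin{lemma}\label{lem:split}
Let $K$ be admissible, $y\in K$ and $0<\rho\le\diam K$. If $u$ splits $\{y\}^\rho$, then $[u]_p\ge c$, with $c$ independent of $y$ and $\rho$.
\end{lemma}

\begin{proof}
To a $\rho$-chain $(x_j)$ from $y$ we attach the balls $B(x_j,2^{-j-2}\rho)$, which lie in $\{y\}^\rho$. Take chains to a Lebesgue point with value $1$ and to a Lebesgue point with value $0$, and prolong them by repeating their end points. Both sequences of balls start with $B(y,\rho/4)$, and the means of $u$ along them tend to $1$ and to $0$ respectively. Hence one of the sequences contains neighboring balls $B,B'$ on which the means are at least $1/2$ and at most $1/2$ respectively. Then $|u(x)-u(x')|=1$ on at least a quarter of $B\times B'$. By doubling, $V^2\le C\mu(B)\mu(B')$ on this product. The lemma follows.
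\end{proof}

The next lemma says that a set which is hard to split, and has small capacity, has small diameter.

\begin{lemma}\label{lem:diam}
Let $K$ be admissible. For each $c_0>0$ there is $\varepsilon_0>0$ with the following property. Suppose that $\mu(S)>0$ and that every function splitting $S$ has seminorm at least $c_0$. If $u=1$ a.e.\ on $S$ and $\|u\|_{B_p}\le\varepsilon\le\varepsilon_0$, then a subset of full measure in $S$ has diameter at most $C\varepsilon^p$.
\end{lemma}

\begin{proof}
We take $\varepsilon_0\le1/4$. Let $F=Pu$. Then $F(\vartheta)\le1/4$ and $\|\nabla F\|_p\le C\varepsilon$. Consider the subgraph of $X$ induced on $\{F>1/2\}$. For a.e.\ $x\in S$ we have $F(\kappa_n(x))\to1$, so the vertices $\kappa_n(x)$ eventually stay in one component $\Omega_x$ of this subgraph. There are countably many components. Choose one of them, $\Omega$, such that $S_0=\{x\in S:\Omega_x=\Omega\}$ has positive measure.

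Put $F'=(2F-1)1_\Omega$. A neighbor of $\Omega$ outside $\Omega$ has $F\le1/2$, so $\nabla F'\le2\nabla F$. By Proposition \ref{prop:trace}(ii), $[\Tr F']_p\le C\varepsilon$. Moreover $\Tr F'=1_{S_0}$ a.e.\ on $S$. If $C\varepsilon_0<c_0$, this function cannot split $S$. Thus $S_0$ has full measure in $S$.

Let $x,y\in S_0$ with $\delta=|x-y|>0$, and put $a(\vv)=|z_\vv-x|$. Joining $\kappa_m(x)$ to $\kappa_m(y)$ for a large $m$, we get a path $\vv_0,\dots,\vv_l$ in $\Omega$ with $a(\vv_0)<\delta/4$ and $a(\vv_l)>3\delta/4$. Along it, $|a(\vv_{i+1})-a(\vv_i)|\le10r_{|\vv_i|}$. So for each $t\in[\delta/4,3\delta/4]$ there is a first vertex $\vv(t)$ of the path with
$$
|a(\vv(t))-t|\le10r_{|\vv(t)|}.
$$
The vertices $\kappa_k(z_{\vv(t)})$, $0\le k\le|\vv(t)|$, form a path $\gamma_t$ from $\vartheta$ to $\vv(t)$. Therefore
\begin{equation}\label{eq:path}
\tfrac14\le F(\vv(t))-F(\vartheta)\le\sum_{\ww\in\gamma_t}\nabla F(\ww).
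\end{equation}
Choose $t$ uniformly, and let $\pi(\ww)$ be the probability that $\ww\in\gamma_t$. On each level these probabilities have sum at most $1$. If $\ww\in\gamma_t$ has level $k$, then $|a(\ww)-t|\le11r_k$. Hence $\pi(\ww)\le44r_k/\delta$, and
$$
\|\pi\|_{p'}\le\Big(\sum_{k\ge0}(44r_k/\delta)^{p'-1}\Big)^{1/p'}\le C\delta^{-1/p}.
$$
Averaging \eqref{eq:path} and using H\"older's inequality, we obtain $1/4\le C\delta^{-1/p}\varepsilon$. So $\delta\le C\varepsilon^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
We keep the measures $\mu$ on $K$ and $\nu$ on $L$, and pass to regular metrics of dimensions less than $p$ and $q$. By Corollary \ref{cor:inv}, Lipschitz functions have finite energy and Corollary \ref{cor:cutoff} holds for these measures.

Let $T$ be a unital order isomorphism. It preserves the lattice operations. It is also bounded from $B_p(K)$ to $L^q(\nu)$. Otherwise, after passing to absolute values, there would be $u_n\ge0$ with $\|u_n\|_{B_p}\le2^{-n}$ and $\|Tu_n\|_{L^q}\ge n$, contrary to $0\le Tu_n\le T(\sum_ku_k)$. By the closed graph theorem, $T$ is bounded into $B_q(L)$. The same applies to $T^{-1}$. Since $T1=1$, \eqref{eq:poinc} gives
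\begin{equation}\label{eq:semi}
[Tu]_q\le C[u]_p .
\end{equation}

Fix $\xi\in L$ and a small $\rho>0$, and let $U=\{\xi\}^\rho$. The Lipschitz function $b=\dist(\cdot,L\setminus U)$ is positive exactly on $U$. The set $S=\{T^{-1}b>0\}\subset K$ has positive measure. For $u\in B_p(K)$ we have $T(|u|\wedge T^{-1}b)=|Tu|\wedge b$, so
\begin{equation}\label{eq:corr}
u=0\text{ a.e.\ on }S\quad\Longleftrightarrow\quad Tu=0\text{ a.e.\ on }U .
\end{equation}
Apply this to $u$, to $1-u$ and to $|u|\wedge|1-u|$. We see that if $u$ splits $S$, then $Tu$ splits $U$. By Lemma \ref{lem:split} and \eqref{eq:semi}, every such $u$ has $[u]_p\ge c_0$, with $c_0$ independent of $\xi$ and $\rho$.

Now take $\rho=4^{-N}\diam L$ and $\psi=\psi_{\xi,2^N\rho,N}$. Then $\psi=1$ on $U$, so $T^{-1}\psi=1$ a.e.\ on $S$. By (F1) and Corollary \ref{cor:cutoff}, $\|\psi\|_{B_q}\to0$ as $N\to\infty$, uniformly in $\xi$. Lemma \ref{lem:diam} shows that, after removing a null set, $S$ has diameter at most $\delta_N$, where $\delta_N\to0$ does not depend on $\xi$.

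Let $u\in A_p(K)$. Applying \eqref{eq:corr} to $(u-t)^+$ and $(t-u)^+$ for $t\in\mathbb R$, we find that the essential oscillation of $Tu$ on $U$ equals that of $u$ on $S$. The latter tends to $0$ uniformly in $\xi$, since $u$ is uniformly continuous. As $U\supset B(\xi,\rho/3)$, the function $Tu$ has a continuous version. By symmetry, $T(A_p(K))=A_q(L)$.

On these dense subspaces of $C(K)$ and $C(L)$, the map $T$ preserves the order and the constants, hence the supremum norm. It extends to a unital isometry of $C(K)$ onto $C(L)$. By the Banach--Stone theorem, $Tu=u\circ f$ on $A_p(K)$ for a homeomorphism $f:L\to K$. Theorem \ref{th:A} shows that $p=q$ and that $f$ is quasisymmetric.

Conversely, let $p=q$ and let $f$ be a quasisymmetric homeomorphism. By (F2) we may identify $L$ with $K$, so that $\mu$ and $\nu$ are two doubling measures on one space. Let $P_\mu,P_\nu$ be their averaging operators. By Proposition \ref{prop:trace},
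$$
T=\Tr P_\mu:B_p(K,\mu)\to B_p(K,\nu),\qquad T'=\Tr P_\nu:B_p(K,\nu)\to B_p(K,\mu)
$$
are well defined, positive, and equal to the identity on continuous functions. By part (iii) of that proposition, $P_\mu u-P_\nu Tu\in\ell^p(X)$. This function has trace $0$ everywhere, so $T'Tu=u$. Similarly $TT'$ is the identity. Hence $T$ is a unital order isomorphism. It is unique because such maps are bounded and $A_p(K)$ is dense (Proposition \ref{prop:ext}(ii)).
\end{proof}

\section{Examples}\label{sec:7}

Some lower bound on $p$ is plainly needed, since $A_p([0,1]^D)=\mathbb R$ for $p\le D$ \cite{Br}. The following examples show more: \eqref{eq:hyp} cannot be replaced by the assumption that the algebras separate points. Both spaces are Cantor sets. The indicator of an open and closed set has finite energy, so their algebras separate points for every $p\ge1$.

\begin{example}[The exponent $p=1$]
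Let $K=\{0,1\}^{\mathbb N}$ carry the uniform measure and the distance $2^{-n}$, where $n$ is the length of the longest common prefix. Then $\Cdim K=0$, and $A_1(K)$ has an automorphism induced by a homeomorphism that is not quasisymmetric.
\end{example}

Every positive power of the distance is a regular metric, so $\Cdim K=0$. For $k\ge0$, let $C_k$ be the cylinder of the word $0^k1$. Given $u$, let $m_k$ be its mean on $C_k$, and let $e_k$ be the contribution of $C_k\times C_k$ to $[u]_1$. For $j<k$, the contribution of $C_j\times C_k$ is $2^{j-k-2}$ times the mean of $|u(x)-u(y)|$ on this product. That mean lies between $|m_j-m_k|$ and $|m_j-m_k|+e_j+e_k$. Hence
$$
[u]_1\asymp\sum_ke_k+\sum_k|m_{k+1}-m_k| .
$$
Let $\tau$ be the permutation that reverses each block $I_l=\{l^2,\dots,l^2+2l\}$, $l\ge0$. Define $f(0^k1x)=0^{\tau(k)}1x$ and $f(0^\infty)=0^\infty$. Then $f$ is a homeomorphism and $f^{-1}=f$.

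Composition with $f$ permutes the $e_k$, and preserves the variation of $(m_k)$ within each block. The new jump between $I_l$ and $I_{l+1}$ is at most the old variation over $I_l\cup I_{l+1}$. So $[u\circ f]_1\le C[u]_1$. However, for $x\in C_{l^2+2l}$ and $y\in C_{l^2}$, the ratio $|x-0^\infty|/|y-0^\infty|$ is $4^{-l}$, while the ratio for the images is $4^l$. Thus $f$ is not quasisymmetric. \hfill$\Box$

\begin{example}[Exponents below the conformal dimension]
For each integer $D\ge2$ there are a $D$-regular Cantor set $K$ with $\Cdim K=D$, and a homeomorphism $f$ of $K$, such that $f$ is not quasisymmetric but induces an automorphism of $A_p(K)$ for all $1<p<D$.
\end{example}

Let $\Sigma=\{1,\dots,2^D\}^{\mathbb N}$, with the distance $2^{-n}$ as above. For $k\ge2$, let $\mathcal G_k=\{1,\dots,2^k\}^D$, and give $Z_k=\mathcal G_k\times\Sigma$ the distance
$$
|(a,x)-(b,y)|=4^{-k}\max\{|a-b|_\infty,|x-y|\}.
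$$
We call the sets $\{a\}\times\Sigma$ cells. Let $K$ be the disjoint union of the $Z_k$ and a point $o$. The distance from a point of $Z_j$ to $o$, or to a point of $Z_k$ with $k>j$, is $2^{-j}$. Give each cell of $Z_k$ the uniform measure, with mass proportional to $4^{-kD}$. Then $K$ is a $D$-regular Cantor set.

In each $Z_k$, let $f$ exchange the cells over two opposite corners $a_k,b_k$ of $\mathcal G_k$, keeping the second coordinate. Let $f$ fix all other points. Then $f$ is a homeomorphism and $f^{-1}=f$. It preserves the diameter $4^{-k}$ of a corner cell, but increases its distance from a neighboring cell from $4^{-k}$ to at least $(2^k-2)4^{-k}$. So $f$ is not quasisymmetric.

Let $1<p<D$ and $u\in A_p(K)$. For $E\subset K$, let $e_E(u)$ be the integral of $|u(x)-u(y)|^p|x-y|^{-2D}$ over $E\times E$. Let $m(a)$ be the mean of $u$ on the cell over $a\in\mathcal G_k$. The Sobolev--Poincar\'e inequality on the discrete cube bounds the $\ell^{pD/(D-p)}$ norm of $m$ minus its mean by the $\ell^p$ norm of its gradient, uniformly in $k$. With Jensen's inequality, this gives
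\begin{equation}\label{eq:grid}
|m(a_k)-m(b_k)|^p\le C\sum_{|a-b|_\infty=1}|m(a)-m(b)|^p\le Ce_{Z_k}(u).
\end{equation}
The function $w=u\circ f-u$ vanishes outside the exchanged cells $\Delta$. Each of these is at distance at least $\diam\Delta$ from its complement. Therefore
$$
[w]_p^p\le C\sum_\Delta\Big(e_\Delta(w)+\frac1{\mu(\Delta)}\int_\Delta|w|^p\,d\mu\Big).
$$
On each cell, $f$ preserves distance and measure. So the terms with $\Delta\subset Z_k$ are at most $C(e_{Z_k}(u)+|m(a_k)-m(b_k)|^p)$. By \eqref{eq:grid}, $[w]_p\le C[u]_p$, and hence $u\circ f\in A_p(K)$. Finally, Theorem \ref{th:A} forces $\Cdim K\ge p$ for all $1<p<D$, so $\Cdim K=D$. \hfill$\Box$

\section{Remarks and open problems}\label{sec:8}

Theorem \ref{th:A} needs a hypothesis on each of the two spaces. Let $p>\max\{1,\Cdim K\}$, let $Y\ne K$ be a closed uniformly perfect subset of $K$, and let $L$ be the disjoint union of $Y$ and $[0,1]^D$, with $D\ge p$. Map $Y$ identically, and map the cube to a point of $K\setminus Y$. This gives a homomorphism of $A_p(K)$ onto $A_p(L)$ that does not come from an embedding. We do not know whether the hypothesis on $L$ can be omitted for isomorphisms.

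\medskip

Section \ref{sec:7} leaves the endpoint $p=\Cdim K>1$ undecided. Is there an admissible $K$ for which $A_p(K)$ separates points at this exponent and has an automorphism that is not induced by a quasisymmetric map?

\medskip

The limit \eqref{eq:epsN} was obtained by contradiction, so the proof gives no explicit distortion function. It would be useful to bound $\varepsilon_N$ in terms of the norm of $T$. It is also natural to ask whether Theorem \ref{th:B} extends to order isomorphisms with $T1\ne1$, the expected form being a quasisymmetric composition followed by a pointwise multiplication.

\end{document}
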